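\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}

\title{ON ATTRACTORS FOR A SHARP INTERFACE MODEL: OPTIMAL CONDITIONS ON THE KINETICS, WITH OR WITHOUT HEAT LOSSES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the two-phase Stefan problem with kinetics that models solid combustion. Frankel and Roytburd obtained a compact attractor when heat is lost to the surroundings and the front speed $k(u)$ lies between two positive constants. We remove these restrictions. A compact connected attractor exists whenever $k(u)e^{-\sqrt{2\pi e}\,u}$ is not comparable at infinity to a nondecreasing function, and this condition on the order of growth is also necessary. Without heat losses the attraction still takes place in the uniform norm, provided the front moves at half the adiabatic temperature. This proviso is necessary too. The attractor has finite dimension, with a bound that survives the limit of vanishing losses.
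\end{abstract}

\section{Introduction}

This paper determines for which kinetics a sharp interface model of exothermic phase transitions has a compact attractor. It also shows that heat losses are not needed for the attractor to exist or to have finite dimension.

In the model, a front releases a unit of heat per unit length travelled. The heat diffuses into both phases and is lost at a rate $\gamma\ge0$. The front speed is a given increasing function $k$ of the front temperature. Problems of this kind describe gasless combustion \cite{MS} and rapid solidification, and their fronts often pulsate, periodically or chaotically (see \cite{FR1}).

Global existence and boundedness for sublinear kinetics with $k(0)>0$ were proved in \cite{FQR}. Frankel and Roytburd constructed compact attractors for the one-phase problem in \cite{FR0} and for the two-phase problem in \cite{FR1}. The latter result assumes
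\begin{equation}\label{old}
\gamma>0,\qquad 0<v_0\le k\le V_0<\infty,
\end{equation}
and its absorbing ball has radius about $V_0/(2\sqrt\gamma)$. Under the same assumptions they proved in \cite{FR2} that the Hausdorff dimension is finite. Two further conjectures are made in \cite{FR1}: that compactness persists for sublinear kinetics, and that it persists for $\gamma=0$ in a weaker topology. On the question of solvability, Guan and Wang \cite{GW} identified the critical exponent
\[
\Lambda=\sqrt{2\pi e}.
\]
For $\gamma=0$ they proved global existence when $|k(u)|\le Me^{a|u|}$ with $a<\Lambda$, and showed that blow-up can occur at the exponent $\Lambda$. This constant is theirs, and Lemma~\ref{log}(i) and Theorem~\ref{blow} below should be regarded as variants of their results.

We prove both conjectures in a much stronger form. Put $Q(u)=k(u)e^{-\Lambda u}$. Our growth condition is
\begin{equation}\label{K2}
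\inf\{Q(w)/Q(z):\ z<w,\ k(z)>0\}=0. \tag{K2}
\end{equation}
It holds for bounded, polynomial and subcritical exponential kinetics, and for $e^{\Lambda u}/\log(e+u)$. It also holds for every staircase with arbitrarily long flat steps, however fast the staircase rises. The results are as follows.
\begin{itemize}
\item Under \eqref{K2}, for each $\gamma>0$ there is a compact connected attractor, and it lies in a ball independent of $\gamma$. No lower bound on $k$ is needed (Theorem~\ref{main}).
\item For $\gamma=0$ the same is true, still in the uniform norm, for data that tend to the adiabatic temperature $1$ behind the front and to $0$ ahead of it, if and only if $k(1/2)>0$. Any other temperature behind the front adds an explicit diffusive layer (Theorem~\ref{main} and Proposition~\ref{cold}).
\item The attractor has finite dimension also for $\gamma=0$. If $k(0)>0$, the bound is uniform in $\gamma\geq0$ (Theorem~\ref{dim}).
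\item All kinetics with the same order of growth as $k$ have an attractor if and only if \eqref{K2} holds (Theorem~\ref{opt}).
\end{itemize}

The argument of \cite{FR1} bounds the heat source by $V_0$ and lets the losses erase the past. Neither step is available here, and two estimates replace them. First, the time average of the temperature that a front generates at its own position is at most $2$, \emph{whatever its motion}. Second, the front temperature cannot climb across an interval on which $Q$ drops by a large enough factor. The first estimate brings every solution below such an interval, and the second keeps it there.

Sec.~2 states the problem. Secs.~3 and 4 contain the potential estimates. The attractor is constructed in Sec.~5, and its dimension is bounded in Sec.~6. Sec.~7 proves that the growth condition is optimal.

\section{The free-boundary problem. Local existence and uniqueness}

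We seek $u(x,t)$ and $s(t)$, with $s(0)=0$, such that
\begin{gather}
u_t=u_{xx}-\gamma u\quad(x\ne s(t)),\qquad u(x,0)=u_0(x)\ge0,\label{he}\\
u_x(s(t)+,t)-u_x(s(t)-,t)=-v(t),\qquad v(t)=s'(t)=k(\theta(t)),\label{jc}
\end{gather}
where $\theta(t)=u(s(t),t)$. This is the problem of \cite{FR1} with $x$ reflected and $k=-g$, so the front moves to the right. Throughout we assume:
\begin{equation}\label{K1}
k:[0,\infty)\to[0,\infty)\text{ is nondecreasing and locally Lipschitz, and }k\not\equiv0.\tag{K1}
\end{equation}
The data lie in the set $X$ of bounded continuous nonnegative functions. The norm $\|\cdot\|$ and the distance $\dist$ are the uniform ones.

Let $G(x,h)=(4\pi h)^{-1/2}e^{-x^2/4h}$ and $G_\gamma=e^{-\gamma h}G$. By the jump relations for single-layer potentials (see \cite{Fr} and \cite[Sec.~2]{FR1}), the classical solutions that are bounded on compact time intervals are the functions
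\begin{equation}\label{rep}
u=f+\Psi,\quad f(\cdot,t)=G_\gamma(\cdot,t)*u_0,\quad
\Psi(x,t)=\int_0^tG_\gamma(x-s(\tau),t-\tau)v(\tau)\,d\tau,
\end{equation}
in which $v$ is a continuous solution of
\begin{equation}\label{ie}
v=k(\varphi+\psi),\qquad \varphi(t)=f(s(t),t),\quad\psi(t)=\Psi(s(t),t).
\end{equation}
Thus $\theta=\varphi+\psi$, with $\psi\ge0$ and $0\le\varphi\le e^{-\gamma t}\|u_0\|$. The evolution is viewed from the front: $T(t)u_0=u(\cdot+s(t),t)$.

We set $s=v=0$ for negative times and write
\[
r_t(h)=s(t)-s(t-h),\qquad P[r]=\int_0^\infty G_\gamma(r(h),h)\,r'(h)\,dh,
\]
so that $\psi(t)=P[r_t]$.

\begin{proposition}\label{local}
For $u_0\in X$ there is a unique solution on a maximal interval $[0,t^*)$. If $t^*<\infty$, then $\theta$ is unbounded. For $t>0$ the map $T(t)$ is Lipschitz on any bounded set of data for which $\theta$ is uniformly bounded on $[0,t]$.
\end{proposition}

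\begin{proof}
Replace $k$ by $k(\min(\cdot,w))$, which is Lipschitz and bounded by $V=k(w)$. We have $|f_x|\le\|u_0\|t^{-1/2}$, and $|\partial_xG_\gamma(x,h)|\le Vh^{-1/2}$ for $0\le x\le Vh$. Hence two bounded data $u_{01},u_{02}$ and two continuous speeds $v_1,v_2$ with values in $[0,V]$ give, on a bounded time interval,
\begin{equation}\label{volt}
|(\varphi_1+\psi_1)-(\varphi_2+\psi_2)|(t)\le\|u_{01}-u_{02}\|+C\int_0^t\frac{|v_1-v_2|(\tau)}{\sqrt{t-\tau}}\,d\tau .
\end{equation}
So the right side of the truncated equation \eqref{ie} is a contraction in the norm $\sup e^{-\lambda t}|v(t)|$ for large $\lambda$. Its fixed point solves the original problem while $\theta\le w$. Letting $w\to\infty$ proves the first two claims. The contraction also gives $\sup|v_1-v_2|\le C\|u_{01}-u_{02}\|$. The last claim then follows from \eqref{rep} and $|\partial_xG_\gamma|\le1/h$.
\end{proof}

\section{A priori estimates: the interface temperature}

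For fixed $x>0$, the function $G(x,\cdot)$ increases up to $h=x^2/2$ and then decreases. Its maximum is $1/(\Lambda x)$. This is how $\Lambda$ enters.

\begin{lemma}\label{log}
Suppose $0<m\le v\le V$ on $[t_1,t_2]$, where $0\le t_1<t_2$. Then
\begin{align*}
\text{\rm(i)}\quad&\int_{t_1}^{t_2}G_\gamma(s(t_2)-s(\tau),t_2-\tau)v(\tau)\,d\tau\le1+\Lambda^{-1}\log(V/m),\\
\text{\rm(ii)}\quad&\psi(t_2)\le\psi(t_1)+2+\Lambda^{-1}\log(V/m).
\end{align*}
\end{lemma}

\begin{proof}
(i) Take $x=s(t_2)-s(\tau)$ as the variable. Then $h=t_2-\tau$ lies in $[x/V,x/m]$. For $x<2/V$ this interval is to the right of $x^2/2$, and for $x>2/m$ it is to the left. So the integral is at most
\[
\int_0^{2/V}G(x,x/V)\,dx+\int_{2/V}^{2/m}\frac{dx}{\Lambda x}+\int_{2/m}^\infty G(x,x/m)\,dx .
\]
After scaling, the first and third terms add up to $\int_0^\infty G(y,y)\,dy=1$.

(ii) Put $d=t_2-t_1$ and $r=r_{t_1}$. Since $s(t_2)\ge s(t_1)$, the times $\tau<t_1$ contribute at most $\int_0^{t_1}G_\gamma(r,h+d)r'\,dh$ to $\psi(t_2)$. With $\zeta=x^2/4h$ we have
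\[
G_h(x,h)\le4\pi^{-1/2}\zeta^{5/2}e^{-\zeta}x^{-3}\le2x^{-3}.
\]
Therefore $G_\gamma(x,h+d)-G_\gamma(x,h)\le\min\{(4\pi d)^{-1/2},2dx^{-3}\}$. The integral of this bound over $x>0$ is $\frac32(2\pi)^{-1/3}<1$. So the times $\tau<t_1$ contribute at most $\psi(t_1)+1$, and (i) covers the rest.
\end{proof}

For $z<w$ with $k(z)>0$, define the \emph{height of the barrier} $[z,w]$ by
\[
B(z,w)=\Lambda^{-1}\log\frac{Q(z)}{Q(w)}=w-z-\Lambda^{-1}\log\frac{k(w)}{k(z)} .
\]
Heights are additive, and $B(z,w)\le w-z$. If $B(z,w)>2N$ and $z<N$, it follows that $B(N,w)>N$. Hence \eqref{K2} is equivalent to:
\begin{equation}\label{far}
\text{for every $N$ there is a barrier with $z\ge N$ and $B(z,w)>N$.}
\end{equation}

\begin{lemma}\label{barrier}
If $\theta(t_0)\le z$, $\varphi\le M$ on $[t_0,t^*)$, and $B(z,w)>M+2$, then $\theta<w$ on $[t_0,t^*)$.
\end{lemma}

\begin{proof}
Otherwise let $t_2>t_0$ be the first time at which $\theta=w$, and let $t_1\in[t_0,t_2)$ be the last earlier time at which $\theta=z$. On $[t_1,t_2]$ we have $k(z)\le v\le k(w)$. Lemma~\ref{log}(ii) gives $w-z\le M+2+\Lambda^{-1}\log(k(w)/k(z))$, a contradiction.
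\end{proof}

\begin{theorem}\label{global}
Under \eqref{K2} every solution is global. Moreover $u$ and $v$ are bounded by a constant that depends only on $k$ and on a bound for $\|u_0\|$.
\end{theorem}

\begin{proof}
Let $\|u_0\|\le M$. Use \eqref{far} with $N=M+2$ and Lemma~\ref{barrier} with $t_0=0$ to get $\theta<w$. The maximum principle on each side of the front gives $u\le w$.
\end{proof}

This bound depends on the data. To remove the dependence we use the following identity. If $r$ is Lipschitz, $r(0)=0$ and $\eta=r(h)/(2\sqrt h)$, then $r'=2\sqrt h\,\eta'+\eta/\sqrt h$, and so
\begin{equation}\label{id}
\int_0^HG(r,h)r'\,dh=\frac12\erf\eta(H)+\frac1{2\sqrt\pi}\int_0^H\eta e^{-\eta^2}\frac{dh}h .
\end{equation}

\begin{lemma}\label{mean}
For every $\gamma\geq0$ and every continuous $v\ge0$ on $[0,H]$,
\[
\frac1H\int_0^H\psi(t)\,dt\le2 .
\]
\end{lemma}

\begin{proof}
It is enough to treat $\gamma=0$. Continue $s$ by constants outside $[0,H]$, and put
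\[
\eta(t,h)=\frac{s(t)-s(t-h)}{2\sqrt h},\qquad I(h)=\int_\R\erf\frac{\eta(t,h)}{\sqrt2}\,dt .
\]
The integrand vanishes outside $[0,H+h]$, so $0\le I(h)\le H+h$. The number $\eta(t,2h)/\sqrt2$ is the mean of $\eta(t,h)$ and $\eta(t-h,h)$. Since $\erf$ is concave on $[0,\infty)$, we get $I(2h)\ge\int_\R\erf\eta(t,h)\,dt$. Thus
\[
I(2h)-I(h)\ge\int_\R\Big(\erf\eta-\erf\frac\eta{\sqrt2}\Big)dt\ge\frac{2-\sqrt2}{\sqrt\pi}\int_\R\eta e^{-\eta^2}dt .
\]
The left side telescopes over scales:
\[
\int_\varepsilon^H\big(I(2h)-I(h)\big)\frac{dh}h\le\int_H^{2H}I(h)\frac{dh}h\le(1+\log2)H .
\]
Let $\varepsilon\to0$ and integrate \eqref{id}, for $r=r_t$, over $0<t<H$. The mean of $\psi$ is at most $\frac12+\frac{1+\log2}{2(2-\sqrt2)}<2$.
\end{proof}

\section{Estimates for differences and for the wake}

Fix $0\le m\le V$, and put
\[
\mu=\gamma+m^2/4,\qquad\omega(x)=\min(1,e^{mx/2}),\qquad\|u\|_m=\sup\omega|u| .
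\]
For $r\ge mh$ and $x\in\R$ we have
\begin{gather}
\omega(x)G_\gamma(x+r,h)\le(4\pi h)^{-1/2}e^{-\mu h},\qquad
\omega(x)|\partial_xG_\gamma(x+r,h)|\le h^{-1}e^{-\mu h/2},\label{k1}\\
|\partial_hG_\gamma(r,h)|\le(4\pi)^{-1/2}h^{-3/2}e^{-\mu h/2}.\label{k2}
\end{gather}
Indeed, $\zeta=(x+r)^2/4h$ satisfies $\zeta\ge m(x+r)/2-m^2h/4\ge mx/2+m^2h/4$, and $|G_x|\le h^{-1}e^{-\zeta/2}$. This gives \eqref{k1}. For \eqref{k2}, take $x=0$ and $y=\zeta+\gamma h\ge\mu h$, and use $|\zeta-\frac12-\gamma h|e^{-y}\le(y+\frac12)e^{-y}\le e^{-y/2}$.

\begin{lemma}\label{diff}
Let $r_1,r_2$ be nondecreasing Lipschitz functions on $[0,\infty)$ that vanish at $0$. Suppose that $\gamma>0$, or that both are bounded, or that both are at least $mh$ with $m>0$. Then
\begin{equation}\label{dP}
P[r_1]-P[r_2]=-\int_0^\infty\!\int_{r_2(h)}^{r_1(h)}\partial_hG_\gamma(x,h)\,dx\,dh .
\end{equation}
\end{lemma}

\begin{proof}
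Let $N(x,h)=\int_0^xG_\gamma(y,h)\,dy$. Then $G_\gamma(r_i,h)r_i'=\frac d{dh}N(r_i,h)-N_h(r_i,h)$. As $h\to0$, $N(r_i,h)\to0$. As $h\to\infty$, it tends to $0$ in the first two cases, and to $1/2$ in the third case with $\gamma=0$. Integrate and subtract. The integral converges absolutely by \eqref{k2}.
\end{proof}

If $0\le v\le V$, then $|r_t(h)-r_{t'}(h)|\le V\min(h,|t-t'|)$. So \eqref{dP} and \eqref{k2} give
\begin{equation}\label{hold}
|P[r_t]-P[r_{t'}]|\le2V\sqrt{|t-t'|/\pi}.
\end{equation}

For the rest of this section let $\mu>0$. A \emph{history of length} $H\in(0,\infty]$ is a $C^1$ function $r$ on $[0,H]$ (on $[0,\infty)$ if $H=\infty$) with $r(0)=0$ and $m\le r'\le V$. Its \emph{profile} is
\[
U[r](x)=\int_0^HG_\gamma(x+r(h),h)\,r'(h)\,dh .
\]
By \eqref{k1} and dominated convergence, $U[r]$ is continuous and vanishes at $+\infty$. If $\gamma>0$, it also vanishes at $-\infty$. For two histories of the same length, \eqref{k1} gives
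\begin{equation}\label{lip}
\|U[r_1]-U[r_2]\|_m\le\int_0^He^{-\mu h/2}\Big(\frac{|r_1'-r_2'|}{\sqrt h}+\frac{V|r_1-r_2|}h\Big)dh .
\end{equation}

When $\gamma=0$ the wake of the front does not decay. Let $E(x,t)=\int_x^\infty G(y,t)\,dy$, which is the heat evolution of a unit step. Put $W[r]=U[r]+E(\cdot+r(H),H)$ if $H<\infty$, and $W[r]=U[r]$ if $H=\infty$.

\begin{lemma}\label{wake}
Let $\gamma=0$. There is an absolute constant $C$ such that, whenever $\min(\xi/V,H)\ge16/m^2$,
\[
|W[r](-\xi)-1|\le\frac C{m\sqrt{\min(\xi/V,H)}} .
\]
\end{lemma}

\begin{proof}
Let $a$ be the inverse function of $r$, continued by the constant $H$ beyond $r(H)$ if $H<\infty$. It is Lipschitz with constant $1/m$, and
\[
W[r](-\xi)=\int_0^\infty G(y-\xi,a(y))\,dy .
\]
Put $a_0=a(\xi)$, so that $\min(\xi/V,H)\le a_0\le\xi/m$, and put $\varepsilon=1/(m\sqrt{a_0})\le1/4$. The substitution $y=\xi+\sqrt{a_0}\,\zeta$ turns the integral into $\int G(\zeta,q(\zeta))\,d\zeta$, where $q=a(y)/a_0$ satisfies $|q-1|\le\varepsilon|\zeta|$. The range of integration contains $(-1/\varepsilon,\infty)$.

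For $|\zeta|\le1/(2\varepsilon)$ we have $\frac12\le q\le\frac32$, and so $|G(\zeta,q)-G(\zeta,1)|\le C\varepsilon|\zeta|e^{-\zeta^2/8}$. For $|\zeta|>1/(2\varepsilon)$ we have $q\le3\varepsilon|\zeta|\le\zeta^2/2$, and so $G(\zeta,q)\le G(\zeta,3\varepsilon|\zeta|)\le e^{-|\zeta|/(12\varepsilon)}$. The integral of $G(\zeta,1)$ over this second region is also $O(\varepsilon)$. Since $\int_\R G(\zeta,1)\,d\zeta=1$, the lemma follows.
\end{proof}

\begin{lemma}\label{conv}
Let $r_n$ be histories of lengths $H_n\to\infty$, possibly infinite. Let $r$ be a history of infinite length, and let $r_n'\to r'$ locally uniformly. If $\gamma>0$, then $\|U[r_n]-U[r]\|\to0$. If $\gamma=0$, then $\|W[r_n]-U[r]\|\to0$.
\end{lemma}

\begin{proof}
Use \eqref{lip} on a fixed long interval and \eqref{k1} beyond it. This gives $\|U[r_n]-U[r]\|_m\to0$. If $\gamma>0$ we may take $m=0$, and we are done.

If $\gamma=0$, we obtain $W[r_n]\to U[r]$ uniformly on each half-line $x\ge-\ell$, because there the added term is at most $E(mH_n-\ell,H_n)\to0$. On $x\le-\ell$, Lemma~\ref{wake} shows that both functions are within $O(\ell^{-1/2}+H_n^{-1/2})$ of $1$. Let $n\to\infty$ and then $\ell\to\infty$.
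\end{proof}

\section{Absorbing set and attractor}

In Secs.~5 and 6 we assume \eqref{K2}. For $\gamma>0$ the phase space is $X$, and we call every bounded subset of it \emph{admissible}. For $\gamma=0$ we fix the temperature $b\ge0$ of the product and use the phase space
\[
X_b=\{u\in X:\ u(-\infty)=b,\ u(+\infty)=0\}.
\]
A subset of $X_b$ is \emph{admissible} if it is bounded and both limits are uniform on it. Compact subsets are admissible. For $\gamma=0$ we also assume
\begin{equation}\label{K3}
k\big(\tfrac12\min(b,1)\big)>0.\tag{K3}
\end{equation}
By \eqref{rep} and Theorem~\ref{global}, each $T(t)$ maps admissible sets to admissible sets.

Using \eqref{far}, choose once and for all a barrier $[z,R]$ with $z\ge4$ and $B(z,R)>3$, and put $V=k(R)$. These numbers depend only on $k$.

\begin{proposition}\label{abs}
Let $\B$ be admissible. Then $\varphi(t)\to0$ uniformly on $\B$. There is a time after which all solutions from $\B$ satisfy $\theta<R$ and, if $\gamma=0$, also $v\ge m_1$ for a constant $m_1>0$.
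\end{proposition}

\begin{proof}
For $\gamma>0$ the first claim is clear. Let $\gamma=0$. The functions $u_0-b\mathbf 1_{x<0}$ are uniformly bounded and vanish uniformly at infinity. Hence
\begin{equation}\label{fE}
\|f(\cdot,t)-bE(\cdot,t)\|\to0\quad\text{uniformly on }\B .
\end{equation}
Put $\eta=s(t)/(2\sqrt t)\ge0$. By \eqref{fE} and \eqref{id},
\[
\theta(t)\ge\tfrac b2(1-\erf\eta)+\tfrac12\erf\eta-o(1)\ge\tfrac12\min(b,1)-o(1).
\]
By \eqref{K3} and the continuity of $k$, we get $v\ge m_1>0$ after a time that is uniform on $\B$. Then $\eta\to\infty$, and \eqref{fE} gives $\varphi\to0$.

In either case choose $t_0>0$ with $\varphi\le1$ for $t\ge t_0$. Lemma~\ref{mean} with $H=3t_0$ provides $t_1\in[t_0,3t_0]$ with $\psi(t_1)\le3$. Then $\theta(t_1)\le4\le z$, and Lemma~\ref{barrier} gives $\theta<R$ for $t\ge3t_0$.
\end{proof}

As usual \cite[Chap.~I]{Te}, the attractor will consist of the bounded complete trajectories. Let $\K_\gamma$ be the set of continuous functions $\theta:\R\to[0,R]$ such that
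\begin{equation}\label{entire}
\theta(t)=P[r_t]\quad(t\in\R),\qquad\text{where }r_t(h)=\int_{t-h}^tk(\theta(\tau))\,d\tau .
\end{equation}
If $\gamma=0$ we require in addition that $\inf k(\theta)>0$. In that case \eqref{id} with $H\to\infty$ gives $\theta\ge1/2$. So on $\K_\gamma$ the speed lies in $[m_\gamma,V]$, where
\[
m_\gamma=k(0)\quad(\gamma>0),\qquad m_0=k(1/2)>0 .
\]
We write $U_\theta=U[r_0]$ and define $\A_\gamma=\{U_\theta:\theta\in\K_\gamma\}$. The set $\A_0$ does not depend on $b$.

\begin{theorem}\label{main}
Assume \eqref{K1}, \eqref{K2} and, if $\gamma=0$, \eqref{K3}. The set $\A_\gamma$ is nonempty, compact and connected in the uniform norm. It lies in the ball of radius $R$, and $T(t)\A_\gamma=\A_\gamma$ for $t\ge0$. Uniformly for $u_0$ in any admissible set, as $t\to\infty$,
\begin{align}
\dist\big(T(t)u_0,\ \A_\gamma\big)&\to0&&(\gamma>0),\label{at1}\\
\dist\big(T(t)u_0-(b-1)E(\cdot+s(t),t),\ \A_0\big)&\to0&&(\gamma=0).\label{at2}
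\end{align}
In particular, $\A_0\subset X_1$ attracts the admissible subsets of $X_1$ in the uniform norm. For $b\ne1$ it attracts those of $X_b$ uniformly on every half-line $x\ge-\ell$.
\end{theorem}

\begin{proof}
\emph{Compactness.} By \eqref{hold}, the set $\K_\gamma$ is equicontinuous. By \eqref{k1} with $m=m_\gamma$ and dominated convergence, it is closed under locally uniform convergence. So it is compact in that topology. By Lemma~\ref{conv}, the map $\theta\mapsto U_\theta$ is continuous into the uniform norm, and hence $\A_\gamma$ is compact. Lemma~\ref{wake} shows that $\A_0\subset X_1$.

\emph{Bound and invariance.} For $\theta\in\K_\gamma$ put $v=k(\theta)$, $s(t)=\int_0^tv$ and
\[
u(x,t)=\int_{-\infty}^tG_\gamma(x-s(\tau),t-\tau)v(\tau)\,d\tau .
\]
If the integral is started at $\tau=-n$, we obtain a solution of the heat equation \eqref{he} off the front. It has zero initial values and is at most $R$ on the front, so it is at most $R$ everywhere. Letting $n\to\infty$ gives $u\le R$.

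By the semigroup property of $G_\gamma$, for $t\ge0$ the function $u$ has the form \eqref{rep} with $u_0=U_\theta$. Uniqueness gives $T(t)U_\theta=U_{\theta(\cdot+t)}$. Since $\K_\gamma$ is invariant under all shifts, $T(t)\A_\gamma=\A_\gamma$.

\emph{Attraction.} Let $\B$ be admissible. Replacing $\B$ by $T(t_0)\B$, we may assume that the bounds of Proposition~\ref{abs} hold for all $t\ge0$. This shifts both arguments of $E$ in \eqref{at2} by bounded amounts, which changes $E$ by $O(t^{-1/2})$. We use Sec.~4 with $m=0$ if $\gamma>0$, and with $m=m_1$ if $\gamma=0$.

Take $u_{0n}\in\B$ and $t_n\to\infty$. By \eqref{hold}, and because $\varphi\to0$, a subsequence of the functions $\theta_n(t_n+\cdot)$ converges locally uniformly to some $\theta$. By \eqref{k1} and dominated convergence, $\theta\in\K_\gamma$. Let $r_n(h)=s_n(t_n)-s_n(t_n-h)$ for $0\le h\le t_n$. By \eqref{rep} and \eqref{fE}, up to an error that tends to $0$ uniformly, $T(t_n)u_{0n}$ equals
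\[
U[r_n]\quad(\gamma>0),\qquad W[r_n]+(b-1)E(\cdot+s_n(t_n),t_n)\quad(\gamma=0).
\]
By Lemma~\ref{conv}, $U[r_n]$ in the first case and $W[r_n]$ in the second converge uniformly to $U_\theta$. The sequences were arbitrary, so $\A_\gamma$ is nonempty and \eqref{at1}, \eqref{at2} hold. The last claim of the theorem follows because $s(t)/\sqrt t\to\infty$ when $\gamma=0$.

\emph{Connectedness.} If $\gamma=0$, take $b=1$, for which \eqref{K3} still holds. The convex hull $\mathcal C$ of $\A_\gamma$ is admissible. By Proposition~\ref{local}, $T(t)\mathcal C$ is connected. It contains $\A_\gamma$, and for large $t$ it lies in any given neighbourhood of $\A_\gamma$. So $\A_\gamma$ cannot split into two disjoint nonempty compact sets.
\end{proof}

It follows that $\A_\gamma$ is the largest admissible invariant set (in $X_1$, if $\gamma=0$), and that it does not depend on the choice of $R$.

The form of the statement for $\gamma=0$ is forced. The layer in \eqref{at2} cannot be dropped, because $T(t)u_0$ keeps the limit $b$ at $-\infty$. Nor can all bounded sets be attracted: if $u_{0n}=R+1$ on $[n,2n]$, then $\liminf_n\|T(t)u_{0n}\|\ge R+1$ for each $t$. Finally, \eqref{K3} is necessary in the following sense.

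\begin{proposition}\label{cold}
Let $\gamma=0$, $0<b\le1$ and $k(b/2)=0$. Then some orbit in $X_b$ converges locally uniformly to the constant $b/2$. In particular, no compact subset of $X_b$ attracts all orbits.
\end{proposition}

\begin{proof}
Choose $u_0\in X_b$ with $u_0(x)+u_0(-x)=b$. Then $f(0,t)\equiv b/2$, so $v\equiv0$ solves \eqref{ie}. Hence $T(t)u_0=f(\cdot,t)\to b/2$ locally uniformly, and this limit is not in $X_b$.
\end{proof}

\section{Dimension of the attractor}

The fractal dimension of a set is $\limsup_{\varepsilon\to0}\log N(\varepsilon)/\log(1/\varepsilon)$, where $N(\varepsilon)$ is the least number of sets of diameter at most $\varepsilon$ that cover it. We bound it by coding each trajectory by the positions of its front at equally spaced times. The idea is related to determining nodes \cite{FT} and to the method of short trajectories \cite{MP}.

\begin{theorem}\label{dim}
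Under the assumptions of Theorem~\ref{main}, let $L>0$ be a Lipschitz constant of $k$ on $[0,R]$, and let $m=m_\gamma$. The fractal dimension of $\A_\gamma$ in the norm $\|\cdot\|_m$, and its topological dimension in the uniform norm, are at most
\[
1+\frac{57L^2}{\gamma+m^2/4}.
\]
If $k(0)>0$, this is at most $1+228L^2/k(0)^2$ for all $\gamma\ge0$. In that case also
\[
\sup_{u\in\A_\gamma}\ \inf_{\tilde u\in\A_0}\|u-\tilde u\|_{k(0)}\to0\quad\text{as }\gamma\to0 .
\]
\end{theorem}

\begin{proof}
Put $\nu=\mu/4$ and $\delta=\pi/(32L^2)$. Fix an integer $n\ge1$, and set
\[
t_j=(j-n)\delta\quad(j\le n),\qquad\varepsilon=\frac V{\nu\delta}e^{-\nu n\delta},\qquad\varepsilon_j=\varepsilon\delta e^{-\nu t_j}.
\]
Thus $t_n=0$ and $\varepsilon_0=V/\nu$. For $\theta\in\K_\gamma$, normalize the front by $s(t_0)=0$. Its \emph{code} is the list of integers $c_j=\lfloor s(t_j)/\varepsilon_j\rfloor$, $1\le j\le n$.

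Let $1\le j\le n$, and suppose that two elements of $\K_\gamma$ have the same $c_i$ for $1\le i<j$. Put $\sigma=s_1-s_2$. Then $|\sigma(t_i)|\le\varepsilon_i$ for all $i<j$. For $i\ge1$ this is the assumption, and for $i\le0$ it follows from $|\sigma(t_i)|\le V(t_0-t_i)\le\varepsilon_0e^{\nu(t_0-t_i)}$. We claim that
\begin{equation}\label{D}
D:=\sup_{t\le t_j}e^{\nu t}|\sigma'(t)|\le\varepsilon .
\end{equation}
Clearly $D$ is finite. For $t\le t_j$ and $h>0$,
\[
|\sigma(t)-\sigma(t-h)|\le(D+\varepsilon)\min(h,2\delta)\,e^{-\nu(t-h)} .
\]
For $h\le2\delta$ this follows by integrating $\sigma'$. For $h>2\delta$ we pass from each end of $[t-h,t]$ to a node in $[t-h,t)$ at distance at most $\delta$, and use the bound at the two nodes. Now \eqref{entire}, \eqref{dP} and \eqref{k2} give
\[
e^{\nu t}|\sigma'(t)|\le\frac{L(D+\varepsilon)}{\sqrt{4\pi}}\int_0^\infty\frac{\min(h,2\delta)}{h^{3/2}}\,dh=L\sqrt{8\delta/\pi}\,(D+\varepsilon)=\frac{D+\varepsilon}2 .
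\]
This proves \eqref{D}.

It follows that $|\sigma(t_j)|\le2\varepsilon_{j-1}=2e^{\nu\delta}\varepsilon_j$. So once the earlier entries are given, $c_j$ takes at most $2e^{\nu\delta}+2\le4e^{\nu\delta}$ values. There are therefore at most $(4e^{\nu\delta})^n$ codes. By \eqref{D} with $j=n$ and by \eqref{lip}, two profiles with the same code differ in $\|\cdot\|_m$ by at most
\[
\varepsilon\int_0^\infty e^{-\mu h/4}(h^{-1/2}+V)\,dh=Ce^{-\nu\delta n}.
\]
Hence the fractal dimension is at most $1+(\log4)/(\nu\delta)\le1+57L^2/\mu$.

Since $\A_\gamma$ is compact in the uniform norm, the two norms induce the same topology on it. Topological dimension does not exceed Hausdorff dimension \cite[Chap.~VII]{HW}, which does not exceed fractal dimension. This gives the second bound.

Finally let $k(0)>0$, $\gamma_n\to0$ and $\theta_n\in\K_{\gamma_n}$. All speeds lie in $[k(0),V]$. By \eqref{hold}, a subsequence converges locally uniformly to some $\theta$. The bounds \eqref{k1} and \eqref{lip}, with $m=k(0)$ and $\gamma=0$, provide integrable majorants that do not depend on $n$. Dominated convergence gives $\theta\in\K_0$ and $\|U_{\theta_n}-U_\theta\|_{k(0)}\to0$.
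\end{proof}

\section{Blow-up and optimality of the growth condition}

We first compare a front with the self-similar one for which $v'=v^3$. When its current speed is $1$, that front has the history $\rho(h)=\sqrt{1+2h}-1$. Put
\[
J[r]=-\int_0^\infty G_h(r(h),h)\,(1-r'(h))\,dh .
\]

\begin{lemma}\label{J}
Let $r$ be Lipschitz and constant for large $h$. Suppose that $0\le r\le\rho$, and that $r'=1+O(h)$ near $0$. Then $J[r]\ge1/\Lambda$.
\end{lemma}

\begin{proof}
Along $\rho$ we have $h=\rho+\rho^2/2$, $(1-\rho')\,dh=\rho\,d\rho$ and $-G_h=\rho G/(2h^2)$. Substituting $\zeta=\rho^2/4h=\rho/(4+2\rho)$, we find
\[
J[\rho]=\int_0^\infty\frac{2G\,d\rho}{(2+\rho)^2}=\frac1{\sqrt\pi}\int_0^{1/2}\Big(\frac1{2\sqrt\zeta}-\sqrt\zeta\Big)e^{-\zeta}d\zeta=\frac1\Lambda .
\]
Next, $G_x+G_h=-Gq$ with $q=(x+1)/(2h)-x^2/(4h^2)$. In the region $0\le x\le\rho(h)$, that is, $h\ge x+x^2/2$, we have $G_h\le0$, $q\ge0$ and $q_h\le0$. So $G_{xh}+G_{hh}\ge0$ there.

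Put $d=r-\rho\le0$. An integration by parts gives, for $0\le\beta\le1$,
\[
\frac d{d\beta}J[\rho+\beta d]=-\int_0^\infty(G_{xh}+G_{hh})(\rho+\beta d,h)\,d(h)\,dh\ge0 .
\]
The integrals converge and the boundary terms $G_hd$ vanish, because $d=O(h^2)$ and $d'=O(h)$ at $0$, while $d=O(h^{1/2})$ and $d'=O(h^{-1/2})$ at infinity.
\end{proof}

\begin{theorem}\label{blow}
Assume \eqref{K1}, and let $Q$ be positive and nondecreasing on some interval $[u_1,\infty)$. For all $\gamma\ge0$ and $b\ge0$ there is a smooth $u_0\in X_b$ with $t^*<\infty$.
\end{theorem}

\begin{proof}
\emph{The data.} Put $A=\max(1,u_1)$, $v_*=k(A)$ and $\lambda=1+\sqrt\gamma$. Take a smooth $u_0$ with $0\le u_0\le Ae^{\lambda x}+b$ that equals $Ae^{\lambda x}$ on $[-n,n]$, equals $b$ for $x\le-n-1$, and vanishes for $x\ge n+1$. On the rectangle $\Pi=[0,1/v_*]\times[0,1/(2v_*^2)]$, the function $f$ tends in $C^1$ to $Ae^{\lambda x+(\lambda^2-\gamma)t}$ as $n\to\infty$. Fix $n$ so large that
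\begin{equation}\label{fpos}
f_x>\sqrt\gamma,\qquad f_t>0\quad\text{on }\Pi .
\end{equation}

\emph{Regularity.} On a compact subinterval of $[0,t^*)$ the function $\varphi$ is Lipschitz. We compare $v(\cdot+\varepsilon)$ with $v$ as in \eqref{volt}. The times $\tau<\varepsilon$ contribute at most $C\varepsilon t^{-1/2}$ to $\psi(t+\varepsilon)$, so
\[
|v(t+\varepsilon)-v(t)|\le C\varepsilon t^{-1/2}+C\int_0^t\frac{|v(\tau+\varepsilon)-v(\tau)|}{\sqrt{t-\tau}}\,d\tau .
\]
Iterating once and applying Gronwall's lemma, we find that $v$ is locally Lipschitz for $t>0$, with $|v'|\le Ct^{-1/2}$. By \eqref{dP} and dominated convergence, $\psi$ is $C^1$ on $(0,t^*)$, and
\begin{equation}\label{psi'}
\psi'(t)=-\int_0^\infty\partial_hG_\gamma(r_t(h),h)\,\big(v(t)-v(t-h)\big)\,dh .
\end{equation}
As $t\to0$, the part $h<t$ stays bounded, because there $|v(t)-v(t-h)|\le Cht^{-1/2}$. The part $h>t$ equals $v(t)G_\gamma(s(t),t)$ and tends to $+\infty$. So for small $t>0$,
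\begin{equation}\label{inv}
\Lambda\theta'(t)>v(t)^2 .
\end{equation}

\emph{The inequality persists.} Suppose that \eqref{inv} first fails at $t_1<t^*$. On $[0,t_1]$ we have $\theta\ge A$, and $\theta$ increases. So $\log v-\Lambda\theta=\log Q(\theta)$ is nondecreasing, and $v'\ge v^3$ almost everywhere. Thus $(v^{-2})'\le-2$ and $(1/v)'\le-v$, which shows that $(s(t_1),t_1)\in\Pi$.

Write $\bar v=v(t_1)$ and $r=r_{t_1}$. The bound on $(v^{-2})'$ also gives $0\le r'(h)\le(\bar v^{-2}+2h)^{-1/2}$. Therefore $\hat r(h)=\bar v\,r(h/\bar v^2)$ satisfies the assumptions of Lemma~\ref{J}. In particular $r^2\le2h$, so that $0\le-G_h\le G/(2h)$ along $r$. There $-\partial_hG_\gamma\ge0$, and for $\gamma h\le1$,
\[
-\partial_hG_\gamma=e^{-\gamma h}(\gamma G-G_h)\ge e^{-\gamma h}(1+2\gamma h)(-G_h)\ge-G_h .
\]
Since $0\le\bar v-r'\le\bar v$, formula \eqref{psi'} and scaling give
\[
\psi'(t_1)\ge\bar v^2J[\hat r]-\bar v\int_{1/\gamma}^\infty\frac{G(0,h)}{2h}\,dh\ge\frac{\bar v^2}\Lambda-\bar v\sqrt\gamma ,
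\]
where the integral is absent if $\gamma=0$. By \eqref{fpos}, $\varphi'(t_1)=\bar vf_x+f_t>\bar v\sqrt\gamma$. Adding the two bounds yields \eqref{inv} at $t_1$, a contradiction.

Hence $(v^{-2})'\le-2$ almost everywhere on $(0,t^*)$, and $t^*\le1/(2v_*^2)$.
\end{proof}

We say that $\tilde k$ has \emph{the same order of growth} as $k$ if it satisfies \eqref{K1}, agrees with $k$ on $[0,1]$, and $\tilde k/k$ lies between two positive constants near infinity.

\begin{theorem}\label{opt}
Fix $\gamma\ge0$. Assume \eqref{K1} and, if $\gamma=0$, \eqref{K3}. The following are equivalent:
\begin{itemize}
\item[(a)] $k$ satisfies \eqref{K2};
\item[(b)] for every kinetics with the same order of growth as $k$, all solutions are global and there is a compact attractor as in Theorem~\ref{main};
\item[(c)] for every such kinetics, all solutions with data in the phase space are global.
\end{itemize}
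\end{theorem}

\begin{proof}
Replacing $k$ by $\tilde k$ preserves \eqref{K3} and changes the heights of distant barriers by a bounded amount. So (a) implies (b), by \eqref{far} and Theorems~\ref{global} and~\ref{main}. Clearly (b) implies (c).

Suppose that (a) fails. Then there is $c>0$ such that $Q(w)\ge cQ(z)$ whenever $z<w$ and $k(z)>0$. Choose $u_1\ge1$ with $k(u_1)>0$. Put $\tilde k=k$ on $[0,u_1]$, and $\tilde k(w)=e^{\Lambda w}\max_{[u_1,w]}Q$ for $w\ge u_1$. Then $\tilde k$ satisfies \eqref{K1}, and $k\le\tilde k\le k/c$ on $[u_1,\infty)$. Theorem~\ref{blow} applies to $\tilde k$, so (c) fails.
\end{proof}

\section{Concluding remarks}

The results settle the existence of the attractor for the whole Arrhenius family used in \cite{FR1},
\[
k(u)=\exp\frac{\alpha(u-1)}{\sigma+(1-\sigma)u},\qquad\alpha>0,\quad0\le\sigma\le1,
\]
for every $\gamma\ge0$ (with $b>0$ if $\gamma=\sigma=0$). For $\sigma<1$ there is always an attractor. This includes the case $\sigma=0$, in which $k(0)=0$. For $\sigma=1$ there is an attractor exactly when $\alpha<\sqrt{2\pi e}$. Even under \eqref{old}, Lemma~\ref{log}(i) and the maximum principle bound the interface contribution by $1+\Lambda^{-1}\log(V_0/v_0)$, which is independent of $\gamma$.

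Two questions are left open. Theorem~\ref{opt} classifies orders of growth. It does not decide the behaviour of an individual $k$ that violates \eqref{K2} while $Q$ is not eventually monotone. Also, for $\gamma=0$ we bound the fractal dimension only in a norm that discounts the distant wake. In the uniform norm we have shown that $\A_0$ is compact and has finite topological dimension. We do not know whether its fractal dimension in that norm is always finite.

\end{document}
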